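\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage{hyperref}
\usepackage[top=3.5cm, bottom=3.5cm, left=3.2cm, right=3.2cm]{geometry}

\newcommand{\Rbb}{\mathbb{R}}
\newcommand{\Hbb}{\mathbb{H}}
\newcommand{\Ucal}{\mathcal{U}}
\newcommand{\Vcal}{\mathcal{V}}
\newcommand{\Wcal}{\mathcal{W}}
\newcommand{\rmd}{\,{\rm d}}
\newcommand{\ds}{\partial_\sigma}
\DeclareMathOperator{\re}{Re}

\newtheorem{remark}{Remark}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\numberwithin{equation}{section}

\begin{document}

\title[The shunt limit by truncation]{Electrode modelling: The shunt limit by truncation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
In electrical impedance tomography, the {\em shunt model} is the limit of the {\em complete electrode model} as the contact impedances vanish. Dard\'e and Staboulis proved that the electrode voltages converge at an almost linear rate, and the potentials at almost half of that rate in $H^1$. Their proof rests on the fractional Sobolev regularity of mixed boundary value problems. We give an elementary proof that needs no regularity theory. Truncating the potential at an explicit barrier makes it admissible for the shunt model, and one test function bounds the energy of the part removed. For contact impedances at most $z$, the voltage error is $O(z\log(1/z))$, which is slightly better than the known bound. A correction to the barrier also gives the estimates in $L^2$ and $H^{1+s}$.
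\end{abstract}

\section{Introduction}\label{sec:intro}

In {\em electrical impedance tomography} (EIT), currents are driven into a body through surface electrodes, and the resulting voltages are used to image its conductivity. The standard description of such a measurement is the {\em complete electrode model} (CEM), in which each electrode is separated from the body by a contact impedance \cite{Cheng89,Somersalo92}. Setting these impedances to zero gives the {\em shunt model} (SM). It is natural to ask how large an error this simplification causes when the contacts are good.

Dard\'e and Staboulis answered the question for smooth geometry and conductivity in two and three dimensions \cite[Theorem 4.3 and Corollary 4.2]{DS}. Let $\Ucal=(u,U)$ and $\Ucal_0=(u_0,U_0)$ consist of the interior potential and the electrode voltages that the CEM and the SM assign to a current pattern $I$. If $z_+$ is the largest contact impedance, then for $0\le s<\tfrac12$ and $0<\epsilon<\tfrac12-s$,
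\begin{align}
\|u-u_0\|_{H^1(\Omega)}+|U-U_0| &\le C|I|z_+^{s}, \label{eq:A}\\
\|u-u_0\|_{L^2(\Omega)}+|U-U_0| &\le C|I|z_+^{2s}, \label{eq:B}\\
\|u-u_0\|_{H^{1+s}(\Omega)} &\le C|I|z_+^{1/2-s-\epsilon}. \label{eq:C}
\end{align}
Their proof first derives $H^{1+s}$-bounds, uniform in the contact impedances, from the regularity theory of mixed problems \cite{Costabel96,Savare97}. It then interprets the current density of the SM as a distribution and interpolates between boundary Sobolev spaces of positive and negative order. The purpose of this work is to prove \eqref{eq:A}--\eqref{eq:C} without that theory.

The closest related results concern the planar Laplacian with prescribed Robin data, whereas the voltages in the CEM are unknowns. For that problem, Costabel and Dauge \cite{Costabel96} constructed a full asymptotic expansion, with sharp errors of order $z^{1/2}$ in $H^1$ and $z|\log z|$ in $L^2$. Gravina and Leoni \cite{Gravina19} recovered the $H^1$-rate by $\Gamma$-convergence and identified the term of order $z|\log z|$ in the energy. Both works use the decomposition of the limit solution into singular and regular parts.

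Our argument runs as follows. The SM solution is the best approximation of $\Ucal$, in energy, among pairs whose potential equals the electrode voltage on each electrode. It is therefore enough to exhibit one good pair of this kind. We obtain it by truncating $u-U_m$ between two multiples of a {\em barrier} $\psi_m$, a supersolution that vanishes on the $m$th electrode. In the upper half-plane, with the negative real axis as the electrode, the barrier is essentially $\re\sqrt{\zeta}$. Its flux is proportional to $|\zeta|^{-1/2}$, which fails to be square integrable only by a logarithm. Testing the equation with the part removed by the truncation then shows that this part has energy $O(z\log(1/z))$. Thus \eqref{eq:A} and the voltage estimate in \eqref{eq:B} follow from Green's formula and the Poincar\'e and trace inequalities.

Several ingredients are borrowed. The description of the SM as a projection, and the duality step that doubles the rate for the voltages, come from \cite{DS}. Testing with truncations is Stampacchia's method \cite{Stampacchia65}, and composing with a concave function is the usual Hopf-type device for making barriers. The profile $\re\sqrt\zeta$ is the classical singular function of the mixed problem; see \cite{DeSilva16} for its use near curved edges. What we add is the truncation at the barrier as a competitor for the SM, and an explicit correction of the barrier for the Robin condition.

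Sec.~\ref{sec:model} fixes the notation for the CEM. Sec.~\ref{sec:conv} introduces the SM and the barrier and proves the main result, Theorem~\ref{thm:main}. The remaining estimates for the interior potential are proved in Sec.~\ref{sec:other}, and Sec.~\ref{sec:concl} contains concluding remarks.

\section{Complete electrode model}\label{sec:model}

We work in the smooth setting of \cite[Sec.~4]{DS}. The body $\Omega\subset\Rbb^n$, $n=2,3$, is a bounded domain with $C^\infty$ boundary and exterior unit normal $\nu$. The electrodes $E_1,\dots,E_M$, $M\ge2$, are non-empty open subsets of $\partial\Omega$ with $C^\infty$ boundaries and disjoint closures. The conductivity $\sigma\in C^\infty(\overline\Omega;\Rbb^{n\times n})$ is symmetric and positive definite. We write
\[
Lv={\rm div}(\sigma\nabla v),\qquad \ds v=\nu\cdot\sigma\nabla v,\qquad a(v,w)=\int_\Omega\sigma\nabla v\cdot\nabla w\rmd x .
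\]
The contact impedances satisfy $0<z_m\le z_+\le z_*$, where $z_*$ is any fixed number. No relation between the different $z_m$ is assumed.

\begin{remark}
The positive constants $C$ and $c$ may depend on $\Omega$, the electrodes, $\sigma$, $z_*$ and the exponents in the estimate at hand, but never on $I$ or on $z_1,\dots,z_M$. A bound $z_*$ is implicit in \eqref{eq:A}, since the voltages grow linearly when the contact impedances are large.
\end{remark}

Let $\Rbb^M_\diamond$ be the space of vectors in $\Rbb^M$ whose entries sum to zero. Equip $\Hbb^1=H^1(\Omega)\oplus\Rbb^M_\diamond$ with the product norm $\|\cdot\|$. For $\Vcal=(v,V)$ and $\Wcal=(w,W)$ in $\Hbb^1$, put
\[
B(\Vcal,\Wcal)=a(v,w)+\sum_{m=1}^M\frac1{z_m}\int_{E_m}(v-V_m)(w-W_m)\rmd S
\]
and $\|\Wcal\|_B=B(\Wcal,\Wcal)^{1/2}$. This form is uniformly coercive:
\begin{equation}\label{eq:coercive}
\|\Wcal\|\le C\|\Wcal\|_B .
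\end{equation}
Indeed, if $\bar w$ is the mean of $w$, the Poincar\'e and trace inequalities bound $\|w-\bar w\|_{H^1(\Omega)}$ and each $|W_m-\bar w|$ by $C\|\Wcal\|_B$. Since the $W_m$ sum to zero, $|\bar w|$ has the same bound.

Given $I\in\Rbb^M_\diamond$, the CEM solution is the unique $\Ucal=(u,U)\in\Hbb^1$ with
\begin{equation}\label{eq:cem}
B(\Ucal,\Wcal)=I\cdot W\qquad\text{for all }\Wcal\in\Hbb^1 .
\end{equation}
This is the weak form \cite{Somersalo92} of the equation $Lu=0$ with $u+z_m\ds u=U_m$ on $E_m$, net current $I_m$ through $E_m$, and no flux elsewhere. Taking $\Wcal=\Ucal$ gives $\|\Ucal\|\le C|I|$.

\section{Convergence to the shunt model}\label{sec:conv}

\subsection{Shunt model}

Perfect contacts correspond to the closed subspace
\[
\Hbb^1_0=\{\Wcal\in\Hbb^1 : w=W_m\text{ on }E_m,\ m=1,\dots,M\}.
\]
The SM solution is the unique $\Ucal_0=(u_0,U_0)\in\Hbb^1_0$ with $a(u_0,w)=I\cdot W$ for all $\Wcal\in\Hbb^1_0$. The boundary terms of $B$ vanish when one argument lies in $\Hbb^1_0$. Hence $\Ucal-\Ucal_0$ is $B$-orthogonal to $\Hbb^1_0$, and
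\begin{equation}\label{eq:cea}
\|\Ucal-\Ucal_0\|_B\le\|\Ucal-\Wcal\|_B\qquad\text{for all }\Wcal\in\Hbb^1_0 .
\end{equation}

We write $(v)_+=\max\{v,0\}$. Recall that if $v\in H^1(\Omega)$ and $w=(v)_+$, then $w\in H^1(\Omega)$, $a(w,w)=a(v,w)$, and the trace of $w$ is the positive part of the trace of $v$.

\begin{lemma}\label{lem:max}
The potentials $u$ and $u_0$ are bounded. With $A:=2|U|\le C|I|$, we have $|u-U_m|\le A$ in $\Omega$ for every $m$.
\end{lemma}

\begin{proof}
Test \eqref{eq:cem} with $(w,0)$, where $w=(u-\max_pU_p)_+$. Since $(u-U_m)w\ge w^2$, we get $\|(w,0)\|_B^2\le0$. Thus $u\le\max_pU_p$, and likewise $u\ge\min_pU_p$. The same argument applies to $u_0$, because the corresponding test pair belongs to $\Hbb^1_0$.
\end{proof}

\subsection{A barrier}\label{sec:barrier}

Fix an electrode $E_m$. Let $\Gamma=\partial E_m$ be its edge and let $N=\partial\Omega\setminus\overline{E_m}$. The objects below carry the index $m$ only when several electrodes are in play. We first need a substitute for the complex coordinate of the half-plane. The dot product is extended bilinearly to complex vectors.

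\begin{lemma}\label{lem:zeta}
There is a function $\zeta=\xi+i\eta\in C^\infty(\overline\Omega;\mathbb C)$ such that
\begin{enumerate}
\item[(i)] $\eta>0$ in $\Omega$, while $\eta=0$ and $\ds\zeta=-i$ on $\partial\Omega$;
\item[(ii)] $\xi<0$ on $E_m$, $\xi=0$ on $\Gamma$, and $\xi>0$ on $N$;
\item[(iii)] on $\Gamma$, the vectors $\nabla\xi$ and $\nabla\eta$ are linearly independent and $\sigma\nabla\zeta\cdot\nabla\zeta=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\eta$ be a defining function of $\Omega$, positive inside and scaled so that $\ds\eta=-1$. Let $\xi_0\in C^\infty(\overline\Omega)$ satisfy (ii) and have non-zero gradient along $\partial\Omega$ at the points of $\Gamma$. For a smooth $\lambda>0$, put $\xi=\lambda\xi_0+\mu\eta$, where $\mu$ is a smooth extension of $\ds(\lambda\xi_0)$. Then (i) and (ii) hold. On $\Gamma$ we have $\nabla\xi=\lambda(\nabla\xi_0+(\ds\xi_0)\nabla\eta)$. This vector is independent of the normal vector $\nabla\eta$, and $\ds\xi=0$ means that $\sigma\nabla\xi\cdot\nabla\eta=0$. Choosing $\lambda$ so that $\sigma\nabla\xi\cdot\nabla\xi=\sigma\nabla\eta\cdot\nabla\eta$ on $\Gamma$ gives (iii).
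\end{proof}

The function $\zeta$ vanishes exactly on $\Gamma$, and near each point of $\Gamma$ we can use $\xi$ and $\eta$ as two of the local coordinates. Consequently $|\sigma\nabla\zeta\cdot\nabla\zeta|\le C|\zeta|$, the set $\{|\zeta|<t\}$ has volume at most $Ct^2$, and $E_m\cap\{|\xi|<t\}$ has surface measure at most $Ct$. In particular,
\begin{equation}\label{eq:integrable}
|\zeta|^{-p}\in L^1(\Omega)\quad\text{and}\quad|\xi|^{-p/2}\in L^1(E_m)\qquad\text{for }p<2 .
\end{equation}
Let $\omega=\sqrt\zeta$, with values in the closed first quadrant. It is continuous on $\overline\Omega$ and smooth off $\Gamma$. The formulas
\[
\nabla\omega=\frac{\nabla\zeta}{2\omega},\qquad L\omega=\frac{L\zeta}{2\omega}-\frac{\sigma\nabla\zeta\cdot\nabla\zeta}{4\omega^3}
\]
show that
\begin{equation}\label{eq:omega}
|\nabla\omega|+|L\omega|\le\frac C{|\omega|},\qquad|\sigma\nabla\omega\cdot\nabla\omega|\le C .
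\end{equation}
On $N$, the function $\omega$ is real and $\ds\omega$ is purely imaginary. On $E_m$, we have $\omega=i|\xi|^{1/2}$ and $\ds\omega=-\tfrac12|\xi|^{-1/2}$.

Now set
\[
F=\re\omega,\qquad\psi=1-(1-F/\delta)_+^2 ,
\]
where $\delta>0$ is small. Since $F\ge0$ is continuous and vanishes exactly on $\overline{E_m}$, the set $\{F\le\delta\}$ shrinks to $\overline{E_m}$ as $\delta\to0$. We take $\delta$ so small that this set misses the other electrodes. Note that $\psi=0$ on $E_m$, that $\psi=1$ on $\{F\ge\delta\}$, and that
\begin{equation}\label{eq:psiflux}
\ds\psi=0\quad\text{on }N,\qquad\ds\psi=-\delta^{-1}|\xi|^{-1/2}\quad\text{on }E_m .
\end{equation}

\begin{lemma}\label{lem:psi}
There is a $c>0$ such that, for all sufficiently small $\delta$,
\[
L\psi\le-c\,\delta^{-2}|\omega|^{-2}\qquad\text{in }\{F<\delta\}.
\]
In particular, $L\psi\le0$ almost everywhere in $\Omega$.
\end{lemma}

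\begin{proof}
With $\theta=\arg\omega$, we have $2|\omega|\nabla F=\cos\theta\,\nabla\xi+\sin\theta\,\nabla\eta$. This vector is bounded away from zero near $\Gamma$ by (iii), and it equals $\nabla\eta\ne0$ on $E_m$. By compactness, $\sigma\nabla F\cdot\nabla F\ge c|\omega|^{-2}$ in a fixed neighbourhood of $\overline{E_m}$. For small $\delta$, \eqref{eq:omega} therefore gives
\[
L\psi=\frac2\delta\Big(1-\frac F\delta\Big)LF-\frac2{\delta^2}\,\sigma\nabla F\cdot\nabla F\le\frac C{\delta|\omega|}-\frac{2c}{\delta^2|\omega|^2}
\]
in $\{F<\delta\}$. As $\omega$ is bounded, the first term is at most half the size of the second when $\delta$ is small.
\end{proof}

The singularity at the edge does not affect Green's formula. Suppose that $g$ is continuous on $\overline\Omega$ and locally $C^{1,1}$ on $\overline\Omega\setminus\Gamma$, that $|\nabla g|^2+|Lg|\le C/|\zeta|$, and that $\ds g=0$ on $N$. These conditions hold for $g=\psi$. Then $g\in H^1(\Omega)$ by \eqref{eq:integrable}, and every bounded $w\in H^1(\Omega)$ satisfies
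\begin{equation}\label{eq:green}
a(g,w)=-\int_\Omega w\,Lg\rmd x+\int_{E_m}w\,\ds g\rmd S .
\end{equation}
To see this, apply the ordinary formula to $w\chi_t$, where $\chi_t=\min\{1,(|\zeta|/t-1)_+\}$, and let $t\to0$. The term containing $\nabla\chi_t$ is $O(t^2\cdot t^{-1/2}\cdot t^{-1})$, and the others converge by dominated convergence.

\subsection{Convergence result}

The rates are expressed through the increasing function
\[
\ell(t)=t\log(2+1/t),\qquad t>0 .
\]

\begin{theorem}\label{thm:main}
The solutions of the CEM and the SM satisfy
\begin{equation}\label{eq:main}
\|\Ucal-\Ucal_0\|_B\le C|I|\,\ell(z_+)^{1/2},\qquad|U-U_0|\le C|I|\,\ell(z_+).
\end{equation}
In particular, $\|\Ucal-\Ucal_0\|\le C|I|z_+^s$ and $|U-U_0|\le C|I|z_+^{2s}$ for all $s\in[0,\tfrac12)$.
\end{theorem}

\begin{proof}
Fix $\delta$ so that Lemma~\ref{lem:psi} applies to every electrode, and define
\[
\phi_m^\pm=\big(\pm(u-U_m)-A\psi_m\big)_+ .
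\]
By Lemma~\ref{lem:max}, $0\le\phi_m^\pm\le A$, and $\phi_m^\pm$ vanishes where $\psi_m=1$, hence on the other electrodes. On $E_m$ we have $\phi_m^\pm=(\pm(u-U_m))_+$. It follows that
\[
\Ucal-\sum_{m=1}^M(\phi_m^+-\phi_m^-,0)\in\Hbb^1_0 .
\]
By \eqref{eq:cea}, it suffices to estimate $X=\|(\phi,0)\|_B$ for each $\phi=\phi_m^\pm$.

Testing \eqref{eq:cem} with $(\phi,0)$ gives $\pm a(u,\phi)=-z_m^{-1}\int_{E_m}\phi^2\rmd S$. Also, $a(\phi,\phi)=\pm a(u,\phi)-A\,a(\psi_m,\phi)$. Using \eqref{eq:green}, \eqref{eq:psiflux} and $L\psi_m\le0$, we obtain
\[
X^2=a(\phi,\phi)+\frac1{z_m}\int_{E_m}\phi^2\rmd S=-A\,a(\psi_m,\phi)\le\frac A\delta\int_{E_m}|\xi_m|^{-1/2}\phi\rmd S .
\]
Split the last integral at $|\xi_m|=z_m^2$. Since $\phi\le A$, the part where $|\xi_m|\le z_m^2$ is at most $CAz_m$. By the Cauchy--Schwarz inequality, the other part is at most
\[
C\sqrt{\log(2+1/z_m)}\;\|\phi\|_{L^2(E_m)}\le C\,\ell(z_m)^{1/2}X .
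\]
Thus $X^2\le CA^2z_m+CA\,\ell(z_m)^{1/2}X$, and so $X\le CA\,\ell(z_m)^{1/2}$. This proves the first bound in \eqref{eq:main}.

For the second, let $\Vcal$ and $\Vcal_0$ be the CEM and SM solutions for the current pattern $J=U-U_0\in\Rbb^M_\diamond$. Orthogonality and the first bound, applied to both $I$ and $J$, give
\[
|J|^2=B(\Vcal,\Ucal-\Ucal_0)=B(\Vcal-\Vcal_0,\Ucal-\Ucal_0)\le C|I||J|\,\ell(z_+).
\]
The last assertion follows from \eqref{eq:coercive} and the inequality $\ell(z_+)\le Cz_+^{2s}$.
\end{proof}

\section{Convergence of the spatial part in other norms}\label{sec:other}

It remains to prove the $L^2$-estimate in \eqref{eq:B} and the estimate \eqref{eq:C}. Both follow from a pointwise bound for the current density.

\subsection{Current density on the electrodes}

Fix $m$, write $z=z_m$, and keep the notation of Sec.~\ref{sec:barrier}. We turn $\psi$ into a supersolution for the Robin condition by adding a multiple of
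\[
k=\re K(\omega),\qquad K(\omega)=\frac z\omega\log\Big(1+\frac\omega{\sqrt z}\Big)=\int_0^1\frac{z\rmd t}{\sqrt z+t\omega}.
\]
This function is an explicit stand-in for the corner layers of \cite{Costabel96,Gravina19}.

\begin{lemma}\label{lem:k}
The function $k$ is non-negative, $\ds k=0$ on $N$, and \eqref{eq:green} holds for $g=k$. Moreover,
\begin{gather}
|Lk|\le C/|\omega|,\qquad\|k\|_{L^2(\Omega)}+\|Lk\|_{L^{6/5}(\Omega)}\le C\ell(z),\label{eq:kin}\\
k/z\le\tfrac\pi2|\xi|^{-1/2}\quad\text{and}\quad k/z+\ds k\ge\tfrac14|\xi|^{-1/2}\qquad\text{on }E_m .\label{eq:kbd}
\end{gather}
\end{lemma}

\begin{proof}
Since $\re\omega\ge0$, we have $k\ge0$ and $|\sqrt z+t\omega|\ge\max\{\sqrt z,t|\omega|\}$. Hence
\[
|K|\le\int_0^1\frac{z\rmd t}{|\sqrt z+t\omega|}\le\frac{C\ell(z)}{|\omega|},
\]
and differentiation under the integral sign gives
\[
|K'|+|\omega||K''|\le3\int_0^1\frac{zt\rmd t}{|\sqrt z+t\omega|^2}\le C\min\Big\{1,\frac{\ell(z)}{|\omega|^2}\Big\}.
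\]
Now $Lk=\re(K'L\omega+K''\sigma\nabla\omega\cdot\nabla\omega)$. By \eqref{eq:omega}, we get $|\nabla k|+|Lk|\le C/|\omega|$ and $|Lk|\le C\ell(z)|\zeta|^{-3/2}$. Together with \eqref{eq:integrable}, these bounds prove \eqref{eq:kin}. On $N$, the factor $K'(\omega)$ is real and $\ds\omega$ is imaginary, so $\ds k=0$. Thus \eqref{eq:green} applies.

On $E_m$, put $\tau=(|\xi|/z)^{1/2}$, so that $\omega=i\tau\sqrt z$. Then
\[
|\xi|^{1/2}\,\frac kz=\arctan\tau,\qquad|\xi|^{1/2}\,\ds k=\frac12\int_0^1t\,\re\frac1{(1+it\tau)^2}\rmd t .
\]
Since $|(1+it\tau)^{-2}-1|\le2\min\{\tau,1\}$, the second quantity is at least $\tfrac14-\tfrac12\min\{\tau,1\}$. The first lies between $\tfrac12\min\{\tau,1\}$ and $\tfrac\pi2$. This proves \eqref{eq:kbd}.
\end{proof}

\begin{proposition}\label{prop:current}
Almost everywhere on $E_m$,
\[
|u-U_m|\le C|I|\,k_m\le C|I|\,z_m|\xi_m|^{-1/2}.
\]
\end{proposition}

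\begin{proof}
Let $h=\psi+4k/\delta$. By Lemma~\ref{lem:psi} and \eqref{eq:kin}, we can fix $\delta$, independently of $z$, so small that $Lh\le0$ in $\{F<\delta\}$. Elsewhere $h\ge1$. By \eqref{eq:psiflux} and \eqref{eq:kbd}, we have $h/z+\ds h\ge0$ on $E_m$.

The function $w=(\pm(u-U_m)-Ah)_+$ is bounded and vanishes on $\{F\ge\delta\}$. Therefore \eqref{eq:cem} and \eqref{eq:green} give
\[
a(w,w)=\pm a(u,w)-A\,a(h,w)\le-\frac1z\int_{E_m}\big(\pm(u-U_m)-Ah\big)w\rmd S=-\frac1z\int_{E_m}w^2\rmd S .
\]
Hence $w=0$. Since $\psi=0$ on $E_m$, we conclude that $|u-U_m|\le4Ak/\delta$ there. The second inequality is part of \eqref{eq:kbd}.
\end{proof}

\subsection{Convergence rates}

The bound in $H^{1+s}$ uses one classical fact about the pure Neumann problem in a smooth domain \cite[Chapter 2]{Lions72}. If $0<t<\tfrac12$ and $v\in H^1(\Omega)$ is a weak solution of $Lv=0$ with $\ds v=j\in H^{t-1/2}(\partial\Omega)$, then
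\begin{equation}\label{eq:neumann}
\|v\|_{H^{1+t}(\Omega)}\le C\big(\|j\|_{H^{t-1/2}(\partial\Omega)}+\|v\|_{H^1(\Omega)}\big).
\end{equation}
This is the interpolant of the usual $H^1$- and $H^2$-estimates.

\begin{corollary}\label{cor:other}
For $s\in[0,\tfrac12)$ and $\epsilon\in(0,\tfrac12-s)$,
\[
\|u-u_0\|_{L^2(\Omega)}\le C|I|\,\ell(z_+),\qquad\|u-u_0\|_{H^{1+s}(\Omega)}\le C|I|z_+^{1/2-s-\epsilon}.
\]
\end{corollary}

\begin{proof}
Put $e=u-u_0$. By Proposition~\ref{prop:current}, on every electrode we have
\[
|e|\le g:=|U-U_0|+C|I|\sum_{m=1}^Mk_m .
\]
Thus the bounded functions $w^\pm=(\pm e-g)_+$ vanish on all electrodes, and so $a(e,w^\pm)=0$. Using \eqref{eq:green} for each $k_m$ and the embedding $H^1(\Omega)\subset L^6(\Omega)$, we get
\[
c\|w^\pm\|_{H^1(\Omega)}^2\le a(w^\pm,w^\pm)=-a(g,w^\pm)=\int_\Omega w^\pm Lg\rmd x\le C\|Lg\|_{L^{6/5}(\Omega)}\|w^\pm\|_{H^1(\Omega)} .
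\]
Since $|e|\le g+w^++w^-$, the $L^2$-bound follows from \eqref{eq:kin} and \eqref{eq:main}.

Next, \eqref{eq:cem} says that $u$ solves the Neumann problem with data $j=(U_m-u)/z_m$ on each $E_m$ and $j=0$ elsewhere. Proposition~\ref{prop:current} and \eqref{eq:integrable} give $\|j\|_{L^p(\partial\Omega)}\le C|I|$ for every $p\in[1,2)$. Let $s<t<\tfrac12$. By the dual Sobolev embedding, $L^p(\partial\Omega)\subset H^{t-1/2}(\partial\Omega)$ for $p$ close to $2$. Hence \eqref{eq:neumann} yields $\|u\|_{H^{1+t}(\Omega)}\le C|I|$, uniformly in the contact impedances. The $H^1$-limit $u_0$ obeys the same bound by weak compactness. The interpolation inequality and Theorem~\ref{thm:main} now give
\[
\|e\|_{H^{1+s}(\Omega)}\le C\|e\|_{H^1(\Omega)}^{1-s/t}\|e\|_{H^{1+t}(\Omega)}^{s/t}\le C|I|\,\ell(z_+)^{(1-s/t)/2}.
\]
The last exponent tends to $\tfrac12-s$ as $t\to\tfrac12$, which finishes the proof.
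\end{proof}

\section{Conclusions}\label{sec:concl}

Theorem~\ref{thm:main} and Corollary~\ref{cor:other} contain \eqref{eq:A}--\eqref{eq:C} under the hypotheses of \cite{DS}. In \eqref{eq:A} and \eqref{eq:B}, the arbitrarily small loss in the exponent is replaced by a logarithmic factor. Elliptic regularity enters only in \eqref{eq:C}, and only for the Neumann problem. The proof of Theorem~\ref{thm:main} works in every dimension $n\ge2$.

The orders obtained for the energy and the $L^2$-error agree with the sharp ones of the planar problem with prescribed data \cite{Costabel96,Gravina19}. For the $H^1$-norm alone, those works suggest that the logarithm can be removed, which we have not proved. Finally, truncation requires real-valued potentials, so the method does not directly extend to complex impedances.

\end{document}
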